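\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\w}{\omega}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\com}{\mathrm{Com}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\VF}{V\!\! F^\natural}
\newcommand{\mm}{\,|\,}
\renewcommand{\o}{\mathrm{o}}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Conway-Miyamoto correspondences for $\Fi_{23}$ and $\Fi_{22}$}
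\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lam and Yamauchi showed that the transpositions of the Fischer groups $\Fi_{23}$ and $\Fi_{22}$
correspond to $c=25/28$ and $c=11/12$ Virasoro vectors in two commutant subalgebras of the
moonshine vertex operator algebra. We give a short proof of this theorem and of the underlying
construction of 3-transposition groups. The only vertex operator algebras whose representation
theory is needed are the Virasoro ones, and all calculations are done by hand.
\end{abstract}

\tableofcontents

\section{Introduction}

A group is a \emph{3-transposition group} if it is generated by a normal set of involutions,
called transpositions, whose pairwise products have order at most three. The sporadic group
$\Fi_{23}$ is an example. It occurs in the Monster $\M$ as the centralizer of a subgroup
$\mathrm{S}_3$, and the centralizer of one of its transpositions is a double cover of
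$\Fi_{22}$ (cf.~\cite{ATLAS}).

Conway \cite{C} attached an idempotent of the Griess algebra to each 2A-involution of $\M$.
Miyamoto \cite{Mi} interpreted it as a $c=1/2$ Virasoro vector, or \emph{Ising vector}, of the
moonshine vertex operator algebra (VOA) $V^\natural$, and recovered the involution from the
fusion rules. H\"ohn, Lam and Yamauchi \cite{HLY1,HLY2} found analogues for the Baby Monster
and $\Fi_{24}$, and Lam and Yamauchi \cite{LY} did so for $\Fi_{23}$ and $\Fi_{22}$. See \cite{Y}
for a survey and \cite{GZ} for recent work on the VOAs involved. The purpose of this article is
to simplify the proof in \cite{LY}, which is the only one known to us.

The result is as follows. Let $a,b$ be Ising vectors of type 3A, and let $I_{a,b}$ consist of the
Ising vectors of type 2A with both. In any VOA of OZ-type with a compact real form, the Miyamoto
involutions $\tau_x$, $x\in I_{a,b}$, generate a 3-transposition group
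(Corollary \ref{cor:3tr}). In $V^\natural$ this group is $\Fi_{23}$, and it acts on the commutant
$\VF_{23}$ of $\la a,b\ra$. The centralizer of a transposition $t$ fixes exactly one $c=25/28$
Virasoro vector of $\VF_{23}$, and the Miyamoto involution of this vector is $t$
(Theorem \ref{thm:23}). The same holds for $\Fi_{22}$, the commutant $\VF_{22}$ of
$\la a,b,x\ra$, and $c=11/12$ Virasoro vectors of $\sigma$-type (Theorem \ref{thm:22}). These are
the main results of Sections 3, 5.1 and 5.2 of \cite{LY}.

The setting and the Virasoro vectors are those of Lam and Yamauchi. Like them, we start from
Sakuma's theorem, the Virasoro fusion rules and standard facts on $\M$ and the Fischer groups.
We replace each of the three main steps.

First, the 3-transposition property is proved in \cite{LY} by excluding six dihedral types with
separate arguments. We carry out for an arbitrary pair the inner product calculation which they
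use for type 2B. This gives one linear equation, which is solved modulo 9.

Second, the involutions are identified in \cite{LY} by means of the companion paper \cite{LY3}.
That paper determines the VOAs generated by certain 3-dimensional Griess algebras and classifies
their modules, using the untwisted and twisted representation theory of the $N=1$ super Virasoro
algebra. We prove the required statement directly, from a congruence between highest weights and
a calculation on a lowest weight space (Theorem \ref{thm:sign}).

Third, uniqueness is obtained in \cite{LY} from the decomposition of $V^\natural$ over the
3A-algebra \cite{HLY2}, the classification of modules over the 6A-algebra \cite{DJY}, the
Matsuo-Norton trace formulae up to degree five \cite{Ma1}, and character restrictions found by
computer. We use none of these. A dimension count shows that the Griess algebra of $\VF_{23}$ is
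a summand of the permutation module on the transpositions. Uniqueness then follows because
the centralizer of one transposition has three orbits on them, and that of two commuting
transpositions has six.

Section 2 collects the known facts on Virasoro vectors and dihedral subalgebras. Section 3
treats the 3-transposition property. In Section 4 we construct the two Virasoro vectors and
identify their involutions. Section 5 specializes to $V^\natural$ and proves the correspondences.

\paragraph{Notation and terminology.}
Throughout, $V=\bigoplus_{n\geq 0}V_n$ is a complex VOA with conformal vector $\w$. It is
\emph{of OZ-type}, that is, $\dim V_0=1$ and $V_1=0$, and it has a \emph{compact} real form
$V_\R$, on which the normalized invariant form $(\cdot\mm\cdot)$ is positive definite. For
$r,r'\in V_2$ we write $r(n)=r_{(n+1)}$, $\o(r)=r(0)$ and $rr'=\o(r)r'$. With this commutative
product $V_2$ is the \emph{Griess algebra}, and $(rr'\mm r'')$ is symmetric in its three
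arguments. Since $V_1=0$, the commutator formula gives
\begin{equation}\label{eq:comm}
  [r(l),r'(n)]=[r(0),r'(l+n)]+l\,(rr')(l+n)+\delta_{l+n,0}\frac{l^3-l}{6}(r\mm r').
\end{equation}
A \emph{Virasoro vector} is a non-zero $e\in V_2$ with $ee=2e$. Its central charge is
$2(e\mm e)=2(\w\mm e)$. Virasoro vectors are taken from $V_\R$, except in the uniqueness
statements of Section 5, where all complex ones are allowed. We write $\la A\ra$ for the vertex
subalgebra generated by $A$ and $\com_V\la A\ra$ for its commutant.

\section{The dihedral subalgebras}

Everything in this section is known.

\subsection{Virasoro vectors}

For a Virasoro vector $e$, the space $V$ is a direct sum of unitary highest weight
$\la e\ra$-modules. Hence $\o(e)$ is positive semidefinite and
$\Ker\,\o(e)=\Ker\,e(-1)=\com_V\la e\ra$ (cf.~\cite{FZ}). Part (2) of the next lemma is a form of
Lemma 3 of \cite{Ma2}, and is also used in \cite{LY}.

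\begin{lem}\label{lem:vir}
  Let $A$ be a non-empty set of Virasoro vectors.
  \\
  (1) $\com_V\la A\ra=\bigcap_{e\in A}\Ker\,\o(e)$. A Virasoro vector lies in this commutant if
  and only if it is orthogonal to $A$.
  \\
  (2) Suppose that $A$ spans a subalgebra $B$ of $V_2$. There is a unique $\eta\in B$ with
  $(\eta\mm e)=(e\mm e)$ for all $e\in A$, namely the orthogonal projection of $\w$. It satisfies
  $\eta r=2r$ for $r\in B$. If $e\neq\eta$ is a Virasoro vector of $B$, then $\eta-e$ is a
  Virasoro vector orthogonal to $e$.
\end{lem}

\pf
(1) follows from the preceding remarks and $(\o(e)f\mm f)=2(e\mm f)$ for a Virasoro vector $f$.
In (2), the condition says $(\eta\mm e)=(\w\mm e)$. For $r,r'\in B$ we then have
$(\eta r\mm r')=(\eta\mm rr')=(\w\mm rr')=2(r\mm r')$, and the rest is immediate.
\qed
\medskip

We call $\eta$ the \emph{conformal vector} of $B$. For $n\geq 1$, $1\leq r\leq n+1$ and
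$1\leq s\leq n+2$, put
\begin{equation}\label{eq:kac}
  c_n=1-\frac{6}{(n+2)(n+3)},\qquad
  h^{(n)}_{r,s}=\frac{(r(n+3)-s(n+2))^2-1}{4(n+2)(n+3)} .
\end{equation}
By \cite{W}, $L(c_n,0)$ is rational and its irreducible modules are the
$L(c_n,h^{(n)}_{r,s})$, where $(r,s)$ and $(n+2-r,n+3-s)$ give the same module. We use the
following part of the fusion rules. Fusion with $(1,3)$ takes $(r,s)$ to a sum of modules among
$(r,s)$, $(r,s\pm2)$, and fusion with $(3,1)$ takes it to a sum among $(r,s)$, $(r\pm2,s)$. Only
labels in the above range occur.

Let $e$ be a $c=c_n$ Virasoro vector. By \cite{Mi}, there is an automorphism $\tau_e$ of $V$ which
acts on submodules $L(c_n,h^{(n)}_{r,s})$ as $(-1)^{r+1}$ for even $n$ and as $(-1)^{s+1}$ for odd
$n$. One says that $e$ is \emph{of $\sigma$-type} on a subalgebra if only the weights
$h^{(n)}_{1,s}$ ($n$ even) or $h^{(n)}_{r,1}$ ($n$ odd) occur in it. Then $\tau_e$ is trivial on
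that subalgebra, and the signs $(-1)^{s+1}$, respectively $(-1)^{r+1}$, define an automorphism
$\sigma_e$ of it. Automorphisms conjugate these \emph{Miyamoto involutions} as they permute the
vectors $e$.

An \emph{Ising vector} is a Virasoro vector $e$ with $c=c_1=1/2$. The highest weights are then
$0$, $1/2$, $1/16$. We have $\tau_e=(-1)^{16\o(e)}$, and $\sigma_e=(-1)^{2\o(e)}$ on
$V^{\la\tau_e\ra}$. The space $V_2$ is the sum of $\C e$ and the eigenspaces of $\o(e)$ for $0$,
$1/2$ and $1/16$. Therefore
\begin{equation}\label{eq:sigma}
  \sigma_e r=r+32(e\mm r)e-4er \qquad\text{if } r\in V_2 \text{ and } \tau_e r=r.
\end{equation}

\begin{thm}[\cite{S}]\label{thm:sakuma}
  Let $e,f$ be Ising vectors, and let $N$ be the size of the union of their orbits under
  $\la\tau_e,\tau_f\ra$. Then $(\tau_e\tau_f)^N=1$, and the pair has one of the following types.
  The type determines the subalgebra of $V_2$ generated by $e$ and $f$.
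  \[
  \begin{array}{c|ccccccccc}
    \mathrm{Type}&\mathrm{1A}&\mathrm{2A}&\mathrm{2B}&\mathrm{3A}&\mathrm{3C}
    &\mathrm{4A}&\mathrm{4B}&\mathrm{5A}&\mathrm{6A}\\ \hline
    N&1&2&2&3&3&4&4&5&6\\
    2^{10}(e\mm f)&256&32&0&13&4&8&4&6&5
  \end{array}
  \]
\end{thm}

We recall what we need about three of the types. Full multiplication tables are in \cite{LYY};
see also \cite{HRS}.

\subsection{2A-algebra}

Let $e,f$ be of type 2A. Then $e\circ f:=\sigma_ef=\sigma_fe=e+f-4ef$ is an Ising vector. Any two
of $e$, $f$, $e\circ f$ are of type 2A and have the third as their $\circ$-product. We include a
proof of the next well-known fact, since Section 4 uses the same method.

\begin{lem}\label{lem:2A}
  $\tau_{e\circ f}=\tau_e\tau_f=\tau_f\tau_e$.
\end{lem}

\pf
The three involutions fix the three vectors. So they commute, and each non-zero joint eigenspace
$M$ is stable under the modes of the three vectors. If one of the signs on $M$, say that of
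$\tau_e$, is $+1$, then $\sigma_e$ acts on $M$ and conjugates $\o(f)$ to $\o(e\circ f)$, so the
other two signs agree. Otherwise all three zero-modes equal $1/16$ on the lowest weight space of
$M$. By Lemma \ref{lem:vir}, $\frac45(e+f+e\circ f)-e$ is a $c=c_2$ Virasoro vector. It would have
highest weight $7/80$ there, contrary to \eqref{eq:kac}.
\qed

\subsection{3A-algebra}

Let $a,b$ be of type 3A and put $c=\tau_ab=\tau_ba$. The group
$S=\la\tau_a,\tau_b\ra\cong\mathrm{S}_3$ permutes $a,b,c$ faithfully. The subalgebra of $V_2$
generated by $a,b$ is spanned by $a,b,c$ and an $S$-invariant Virasoro vector $u=u_{a,b}$ of
central charge $c_3=4/5$, where
\begin{equation}\label{eq:3A}
  ab=\frac{1}{16}(2a+2b+c)-\frac{135}{2^{10}}u .
\end{equation}
Its conformal vector is $u+v$, where $v=\frac{16}{21}(a+b+c)-\frac{5}{14}u$ is a Virasoro vector
of central charge $c_4=6/7$ orthogonal to $u$.

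\subsection{6A-algebra}\label{sec:6A}

Let $e^0,e^1$ be of type 6A and put $e^{i+1}=\tau_{e^i}e^{i-1}$. Then $e^0,e^2$ is of type 3A and
$e^0,e^3$ is of type 2A. The Ising vector $x=e^0\circ e^3$ is of type 2A with every $e^i$ and is
orthogonal to $u=u_{e^0,e^2}$. The vectors $u,x,e^0,\dots,e^5$ span a subalgebra of $V_2$, and
\begin{equation}\label{eq:6A}
  e^0e^1=\frac{45}{2^{10}}u+\frac{1}{32}(x+e^0+e^1-e^2-e^3-e^4-e^5).
\end{equation}

\section{3-transposition property}

From now on we fix Ising vectors $a,b$ of type 3A, with $c,u,v,S$ as above, and put
\[
  I=I_{a,b}=\{\,x \mid x \text{ is an Ising vector and } (a\mm x)=(b\mm x)=2^{-5}\,\}.
\]
For $x\in I$, the involution $\tau_x$ fixes $\la a,b\ra$ pointwise. The group $S$ fixes $x$, so it
commutes with $\tau_x$ and $\sigma_x$.

\begin{lem}\label{lem:x}
  Let $x\in I$.
  \\
  (1) $(u\mm x)=0$, $(a\mm b\circ x)=5\cdot2^{-10}$ and
  \[
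    a(b\circ x)=\frac{45}{2^{10}}u+\frac1{32}(x+a+b\circ x-b-c-a\circ x-c\circ x).
  \]
  (2) The vectors $v,\sigma_xv,x$ span a subalgebra of $V_2$ orthogonal to $u$. Moreover,
  $(v\mm x)=1/14$ and $(v\mm\sigma_xv)=1/49$.
\end{lem}

\pf
(1): Start from $e^0=a$ and $e^1=b\circ x$. By Lemma \ref{lem:2A}, the recursion
$e^{i+1}=\tau_{e^i}e^{i-1}$ produces $a$, $b\circ x$, $c$, $a\circ x$, $b$, $c\circ x$. These form
two $S$-orbits of length three, which differ because $(a\mm a\circ x)=2^{-5}$. So the pair
$a,b\circ x$ has $N=6$, and Section \ref{sec:6A} applies with $e^0\circ e^3=x$.

(2): We have $\sigma_xu=u$, so $v,\sigma_xv,x$ are orthogonal to $u$. Together with $u$ they span
the $S$-invariants of the subalgebra in Section \ref{sec:6A}. Intersecting these invariants with
$\com_V\la u\ra$ gives the first claim. Finally, $(v\mm x)=\frac{16}{21}\cdot\frac3{32}=\frac1{14}$,
and \eqref{eq:sigma} gives $(v\mm\sigma_xv)=\frac37+\frac{32}{14^2}-\frac8{14}=\frac1{49}$.
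\qed

\begin{thm}\label{thm:3tr}
  Any pair $x,y\in I$ is of type 1A, 2A or 3A. If it is of type 2A, then $(a\mm x\circ y)=0$.
\end{thm}

\pf
Put
\[
  \lambda=2^{10}(x\mm y),\qquad \mu=2^{10}(a\circ x\mm y),\qquad \nu=2^{10}(a\circ x\mm b\circ y).
\]
All three occur in the table of Theorem \ref{thm:sakuma}. Applying $\sigma_a$ and $S$, we see that
$x$ has inner product $2^{-10}\mu$ with each of $a\circ y$, $b\circ y$, $c\circ y$. We expand
$(ax\mm b\circ y)=(x\mm a(b\circ y))$ by $4ax=a+x-a\circ x$ and Lemma \ref{lem:x}. This gives
$(5+\mu-\nu)/4=(\lambda-32-\mu)/32$, that is,
\begin{equation}\label{eq:linear}
  \lambda+8\nu=9(\mu+8).
\end{equation}
Put $\rho=\tau_x\tau_y$. The element $\tau_{a\circ x}\tau_{b\circ y}=\tau_a\tau_b\rho$ permutes
$a,b,c$ cyclically. Hence the pair $a\circ x,b\circ y$ has $N=3$ or $6$, and $\nu\in\{4,5,13\}$.
By \eqref{eq:linear} we have $\lambda\equiv\nu\pmod 9$, which leaves
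\[
\begin{array}{c|ccc|cc|ccc}
  \nu&4&4&4&5&5&13&13&13\\
  \lambda&4&13&256&5&32&4&13&256\\ \hline
  \mu&-4&-3&24&-3&0&4&5&32
\end{array}
\]
The first four values of $\mu$ do not occur in Theorem \ref{thm:sakuma}. Suppose
$(\nu,\lambda)=(13,4)$. Then $(\tau_a\tau_b\rho)^3=1$, so $\rho^3=1$. Also $\rho\neq1$, since the
pair $x,y$ has $N\geq3$. Thus $\tau_{a\circ x}\tau_y=\tau_a\rho$ has order 6, which forces $\mu=5$,
a contradiction. Therefore $\lambda\in\{256,32,13\}$. If $\lambda=32$, then $\mu=0$ and
$(a\mm\sigma_xy)=(\sigma_xa\mm y)=0$.
\qed
\medskip

Each $\tau_x$, $x\in I$, fixes $a$ and $b$ and so preserves $I$. This gives the following.

\begin{cor}\label{cor:3tr}
  The $\tau_x$, $x\in I$, generate a 3-transposition group which fixes $\la a,b\ra$ pointwise,
  and $\tau_x\tau_y$ has order at most 3 for all $x,y\in I$.
\end{cor}

\section{Inductive structures}

Let $x\in I$. Whenever $y$ appears in this section, it is a vector of $I$ such that $x,y$ is of
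type 2A. As in \cite{LY}, we put
\[
  X^{[0]}=\la a,b\ra,\qquad X^{[1]}=\la a,b,x\ra,\qquad X^{[2]}=\la a,b,x,y\ra .
\]

\subsection{The $c=25/28$ and $c=11/12$ Virasoro vectors}

We need only the following $S$-invariant vectors:
\[
  v_0=v,\quad v_1=\sigma_xv,\quad v_2=\sigma_yv,\qquad
  x_{01}=x,\quad x_{02}=y,\quad x_{12}=x\circ y .
\]
All six are orthogonal to $u$. Define
\begin{equation}\label{eq:eta}
  \eta^n=\frac{1}{n+7}\Big(7\sum_{0\leq i\leq n}v_i+4\sum_{0\leq i<j\leq n}x_{ij}\Big)\in X^{[n]}
  \qquad(n=0,1,2),
\end{equation}
and put $f^1=\eta^1-\eta^0$ and $f^2=\eta^2-\eta^1$.

\begin{prop}\label{prop:f}
  The vectors $\eta^0,\eta^1,\eta^2$ are Virasoro vectors of central charges $6/7$, $7/4$, $8/3$.
  The vectors $f^1\in\com_VX^{[0]}$ and $f^2\in\com_VX^{[1]}$ are Virasoro vectors of central
  charges $c_5=25/28$ and $c_6=11/12$. They satisfy
  \begin{equation}\label{eq:two}
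  \begin{split}
    8(v+f^1)&=7(v+\sigma_xv)+4x,\\
    9(f^1+f^2)&=8(f^1+\sigma_{x\circ y}f^1)+4\,x\circ y .
  \end{split}
  \end{equation}
\end{prop}

\pf
On $V^{\la\tau_x,\tau_y\ra}$ we have
$\sigma_x\sigma_y\sigma_x=\sigma_{x\circ y}=\sigma_y\sigma_x\sigma_y$. By Theorem \ref{thm:3tr},
$x\circ y$ is orthogonal to $a,b,c$ and hence to $v$, so $\sigma_{x\circ y}v=v$. It follows that
$\sigma_{x_{ij}}$ permutes the six vectors by transposing the indices $i$ and $j$.

Let $B^n$ be the span of the vectors occurring in $\eta^n$. Any two of them lie in one of the
subalgebras $\Span\{v_i,v_j,x_{ij}\}$ given by Lemma \ref{lem:x}, or lie in
$\Span\{x,y,x\circ y\}$, or are orthogonal. So $B^n$ is a subalgebra. Moreover,
\begin{align*}
  (n+7)(\eta^n\mm v_i)&=7\Big(\frac37+\frac n{49}\Big)+\frac{4n}{14}=(n+7)\cdot\frac37,\\
  (n+7)(\eta^n\mm x_{ij})&=7\cdot\frac2{14}+4\Big(\frac14+\frac{2(n-1)}{32}\Big)=(n+7)\cdot\frac14 .
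\end{align*}
By Lemma \ref{lem:vir}, $\eta^n$ is the conformal vector of $B^n$. Its central charge is
$2(\w\mm\eta^n)=(n+1)(n+6)/(n+7)$. By the same lemma, $f^n$ is a Virasoro vector orthogonal to
$B^{n-1}$. It is $S$-invariant and orthogonal to $u$ and $v$, so it is also orthogonal to $a$ and
$b$. Hence $f^n\in\com_VX^{[n-1]}$. Finally, \eqref{eq:two} follows from \eqref{eq:eta}, since
$8f^1=7v_1-v_0+4x$ and $8\sigma_{x\circ y}f^1=7v_2-v_0+4y$.
\qed

\subsection{Miyamoto involutions}

We treat the two relations \eqref{eq:two} together. Let $p=7$ or $8$. Let $g,f$ be orthogonal
Virasoro vectors of central charges $c_{p-3},c_{p-2}$, and let $e$ be an Ising vector such that
\begin{equation}\label{eq:triple}
  \tau_eg=g,\qquad (p+1)(g+f)=p(g+\sigma_eg)+4e .
\end{equation}
The space $\Span\{f,g\}$ contains no Ising vector, so $B=\Span\{e,f,g\}$ is 3-dimensional. Let
$\phi\in B$ be a non-zero real vector orthogonal to $f$ and $g$, and put
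\begin{equation}\label{eq:w}
  \eta=g+f,\qquad w=p(g-\sigma_eg)=(p-1)g-(p+1)f+4e .
\end{equation}
The next lemma shows that $B$ is the Griess algebra studied in Section 4.1 of \cite{LY3}.

\begin{lem}\label{lem:B}
  $B$ is a subalgebra with conformal vector $\eta$, and
  \[
    ew=\tfrac12w,\quad ww=2(p^2-1)\eta-16e,\quad
    g\phi=\big(1-\tfrac2p\big)\phi,\quad f\phi=\big(1+\tfrac2p\big)\phi .
  \]
\end{lem}

\pf
By \eqref{eq:triple}, $\sigma_e$ fixes $\eta$. So $\o(\eta)$ is 2 on $f$, $g$ and $\sigma_eg$, and
hence on $B$. Since $\sigma_ew=-w$, we have $ew=w/2$. Now $2pg=w+(p+1)\eta-4e$. Substituting this
into $gg=2g$ gives $ww$, so $B=\Span\{e,\eta,w\}$ is a subalgebra. Multiplying it by $e$ gives
$ge\equiv(1-2/p)e$ modulo $\Span\{f,g\}$. As $\o(g)$ is self-adjoint, this determines $g\phi$, and
$f\phi=2\phi-g\phi$.
\qed
\medskip

The following statement is essentially contained in Theorems 4.6 and 4.8 of \cite{LY3}. We prove
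it without determining the VOA $\la B\ra$ or its modules.

\begin{thm}\label{thm:sign}
  As an $\la f\ra$-module, $\com_V\la g\ra$ is a sum of modules $L(c_{p-2},h^{(p-2)}_{1,s})$,
  $1\leq s\leq p$, and $\tau_e$ acts on each of them as $(-1)^{s+1}$.
\end{thm}

\pf
For $1\leq j,k\leq p-1$ and $1\leq s\leq p$, put $\alpha_j=h^{(p-3)}_{1,j}$ and
$\beta_{k,s}=h^{(p-2)}_{k,s}$. Let $V[j,k,s]$ be the isotypical component of $V$ for
$\la g\ra\otimes\la f\ra$ with highest weights $(\alpha_j,\beta_{k,s})$. By \eqref{eq:kac},
\begin{equation}\label{eq:sum}
  \alpha_j+\beta_{k,s}
  =\beta_{1,s}+\frac{(j-1)^2}{4}+\frac{k^2-1}{4}-\frac{(k-1)s}{2}+\frac{k^2-j^2}{4p}.
\end{equation}

\noindent
(i) \emph{A congruence.}
By Lemma \ref{lem:B} and $V_1=0$, the vector $\phi$ is a highest weight vector of weights
$(1-2/p,1+2/p)=(\alpha_3,\beta_{3,1})$. So its modes map $V[j,k,s]$ into the sum of the
$V[j',k',s]$ with $j'-j,\,k'-k\in\{0,\pm2\}$. Since $\w-\eta$ commutes with $\la B\ra$, these modes
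shift the eigenvalues of $\o(\eta)$ by integers. By \eqref{eq:sum}, only components with
\begin{equation}\label{eq:cong}
  k'^2-j'^2\equiv k^2-j^2 \pmod{4p}
\end{equation}
can therefore be reached.

Let $0\neq z\in V[1,k,s]$. By \eqref{eq:comm}, $[\phi(n),\phi(-n)]z\neq0$ for large $n$, so some
component is reached from $z$. It has $j'=3$, because $j=1$ labels the vacuum module. Then
\eqref{eq:cong} reads $k'^2-k^2\equiv8\pmod{4p}$, which forces $k\equiv\pm1\pmod p$. Since
$\beta_{p-1,s}=\beta_{1,p+1-s}$, we obtain
\[
  \com_V\la g\ra\subset\sum_sV[1,1,s].
\]
This is the first assertion.
\medskip

\noindent
(ii) \emph{A lowest weight space.}
Fix $s$. The squares of the positive odd integers below $p$ are distinct modulo $4p$. So by
\eqref{eq:cong}, the space $\bigoplus_{j\text{ odd}}V[j,j,s]$ is stable under the modes of $B$, and
in particular under $\tau_e$. Let $M$ be its subspace on which $\tau_e=(-1)^s$. We must show that
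$M=0$.

Suppose not. As $\tau_e$ fixes $B$, the modes of $B$ preserve $M$. Let $T$ be a non-zero eigenspace
of $\o(\eta)$, with eigenvalue $h$, in the lowest weight space of $M$. Then $T$ is stable under
$\o(B)$ and is killed by the positive modes of $B$. So $T$ has a basis of joint eigenvectors of
$\o(g)$ and $\o(f)$, with eigenvalues of the form $(\alpha_j,\beta_{j,s})$, $j$ odd. Take one such
vector $z$, and put
\[
  d=s+1-2j,\qquad m=2j-(s-1)p .
\]
The numbers squared in \eqref{eq:kac} for $\alpha_j$ and $\beta_{j,s}$ are $(m+pd)/2$ and
$(m-pd)/2$. With \eqref{eq:w}, this gives
\begin{equation}\label{eq:dm}
  \o(w-4e)z=\frac{dm}{4}z,\qquad 8(p^2-1)h=p^2d^2+m^2+2dm-4 .
\end{equation}

\noindent
(iii) \emph{The case of even $s$.}
Here $\tau_e=1$ on $M$. By \eqref{eq:sum}, $h=\beta_{1,s}+(j-1)(j-s)/2$. Two different values of
$j$ giving the same $h$ have sum $s+1$, so they are not both odd. Hence $\o(g)$ is a scalar on $T$.
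It therefore commutes with $\sigma_e$ on $T$, and so $\o(w)=p(\o(g)-\sigma_e\o(g)\sigma_e)$
vanishes on $T$. The eigenvalues of $\o(e)$ on $T$ lie in $\{0,1/2\}$, so \eqref{eq:dm} gives
$dm\in\{0,-8\}$. But $d$ is odd, while $m$ is odd for $p=7$ and $m\equiv2\pmod4$ for $p=8$. This is
a contradiction.
\medskip

\noindent
(iv) \emph{The case of odd $s$.}
Here $\tau_e=-1$ on $M$, so $\o(e)z=z/16$ and $\o(w)z=\kappa z$ with $\kappa=(dm+1)/4$. Put $q=ww$.
By Lemma \ref{lem:B}, $qe=4(p^2-9)e$ and $\o(q)z=\theta z$ with $\theta=2(p^2-1)h-1$. Since $z$ is
an eigenvector for all of $\o(B)$, \eqref{eq:comm} gives
\begin{equation}\label{eq:one}
  r(1)r'(-1)z=\o(rr')z\qquad(r,r'\in B).
\end{equation}
Thus $w(-1)z-4\kappa e(-1)z$ is killed by $e(1)$. It is killed by $e(n)$ for $n\geq2$ by minimality
of the weight, so $\o(e)$ acts on it as $1/16$. This means $[e(0),w(-1)]z=4\kappa e(-1)z$. By
\eqref{eq:comm}, $[e(-1),w(0)]=[e(0),w(-1)]-\frac12w(-1)$, and therefore
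\[
  w(0)e(-1)z=-3\kappa\,e(-1)z+\tfrac12w(-1)z .
\]
Apply $w(1)$. By \eqref{eq:comm}, $[w(1),w(0)]=\frac12q(1)$, so \eqref{eq:one} yields
$\frac12\kappa^2+\frac18(p^2-9)=-\frac32\kappa^2+\frac12\theta$, that is,
\begin{equation}\label{eq:ramond}
  4\theta=16\kappa^2+p^2-9 .
\end{equation}
By \eqref{eq:dm}, this reads $p^2d^2+m^2+2dm-8=(dm+1)^2+p^2-9$, or
\[
  (d^2-1)(m^2-p^2)=0 .
\]
But $d$ is even, and $m\equiv2j\not\equiv0\pmod p$ because $j$ is odd and less than $p$. This
contradiction shows that $M=0$.
\qed

\begin{rem}
  In the description of $\la B\ra$ given in \cite{LY3}, equation \eqref{eq:ramond} is the relation
  $G(0)^2=L(0)-c/24$ of the Ramond algebra.
\end{rem}

\begin{cor}\label{cor:inv}
  (1) $\tau_{f^1}=\tau_x$ on $\com_VX^{[0]}$.
  \\
  (2) $f^2$ is of $\sigma$-type on $\com_VX^{[1]}$, and $\sigma_{f^2}=\tau_y$ there.
\end{cor}

\pf
By Proposition \ref{prop:f}, Theorem \ref{thm:sign} applies to $(g,f,e)=(v,f^1,x)$ with $p=7$, and
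to $(f^1,f^2,x\circ y)$ with $p=8$. In the second case $\tau_{x\circ y}=\tau_x\tau_y$, and $\tau_x$
is trivial on $\com_VX^{[1]}$.
\qed

\section{Conway-Miyamoto correspondence}

\begin{df}[\cite{LY}]
  Let $K$ be a group of automorphisms of a VOA $U$. A class of involutions of $K$ is in
  \emph{Conway-Miyamoto correspondence} with $c=c_n$ Virasoro vectors if every $t$ in the class
  has the following two properties. The centralizer $C_K(t)$ fixes exactly one $c=c_n$ Virasoro
  vector $f$ of $U$. Moreover, $t=\sigma_f$ if $f$ is of $\sigma$-type on $U$, and $t=\tau_f$
  otherwise.
\end{df}

Now let $V=V^\natural$. It is of OZ-type, has central charge 24 and a compact real form, and
$\aut(V)=\M$ \cite{FLM}. We use the following standard facts.

\begin{enumerate}
\item[(F1)]
All Ising vectors of $V$ are real, and $e\mapsto\tau_e$ is a bijection from them onto the class 2A
of $\M$ \cite{Mi,Ho,HLY1}. In particular, $C_\M(\tau_e)$ is the stabilizer of $e$.

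\item[(F2)]
The type of a pair $e,f$ is the class of $\tau_e\tau_f$, and all nine types occur. The pairs of
type 3A form one orbit, with stabilizer $\Fi_{23}$. The classes 1A, 2A, 3A have traces $196884$,
$4372$, $783$ on $V_2$. The $1/2$-eigenspace of an Ising vector on $V_2$ has dimension $4371$
\cite{C,ATLAS}.

\item[(F3)]
The simple group $\Fi_{23}$ has $31671$ transpositions (class 2A), and its other classes of
involutions have more than $10^7$ elements. The centralizer of a transposition $t$ is a maximal
subgroup $2.\Fi_{22}$. It has three orbits on the transpositions: $\{t\}$, the $3510$ others
commuting with $t$, and the remaining $28160$. The permutation character is
$\mathbf1+\mathbf{782}+\mathbf{30888}$ \cite{ATLAS}.

\item[(F4)]
The simple group $\Fi_{22}$ has $3510$ transpositions (class 2A), and its other classes of
involutions are larger. Its subgroups of index $3510$ and $14080$ are the maximal subgroups
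$2.\mathrm{PSU}_6(2)$ and $\mathrm{O}_7(3)$. Their permutation characters are
$\mathbf1+\mathbf{429}+\mathbf{3080}$ and $\mathbf1+\mathbf{429}+\mathbf{13650}$, with the same
$\mathbf{429}$ \cite{ATLAS}.
\end{enumerate}

Here boldface numbers denote irreducible characters or modules. Put
\[
  G=C_\M(\tau_a,\tau_b)\cong\Fi_{23},\qquad W=\VF_{23}=\com_V\la a,b\ra .
\]
By Proposition \ref{prop:f}, the vectors $\xi^n=\w-u-\eta^n$ for $n=0,1,2$ are Virasoro vectors of
$W$, of central charges $782/35$, $429/20$ and $308/15$. Each $\xi^n$ is orthogonal to the vectors
occurring in $\eta^n$, and $\xi^{n-1}=f^n+\xi^n$ is an orthogonal sum. So the only Virasoro
vectors in the complex span of $f^n$ and $\xi^n$ are
\begin{equation}\label{eq:three}
  f^n,\qquad \xi^n,\qquad \xi^{n-1}.
\end{equation}

\begin{lem}\label{lem:I}
  The set $I$ is linearly independent, and $x\mapsto\tau_x$ is a $G$-equivariant bijection from
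  $I$ onto the transpositions of $G$.
\end{lem}

\pf
By Theorem \ref{thm:3tr}, the Gram matrix of $I$ is $2^{-10}(243+19A+13J)$, where $A$ is a
$(0,1)$-matrix and $J$ is the all-ones matrix. Suppose $\sum\gamma_xx=0$. Pairing with $\w$ gives
$J\gamma=0$, so $A\gamma=-\frac{243}{19}\gamma$. The eigenvalues of $A$ are algebraic integers, so
$\gamma=0$.

By (F2) and Section \ref{sec:6A}, $I$ is not empty. By (F1), it is mapped bijectively onto a union
of classes of involutions of $G$. Since $|I|\leq\dim V_2$, (F3) shows that this union is the class
2A.
\qed
\medskip

The next decomposition is known from the representation theory of the 3A-algebra
(cf.~\cite{HLY2,LY}). We derive it by a dimension count. The device of excluding a configuration
by a forbidden highest weight is familiar from \cite{Ma2}.

\begin{prop}\label{prop:W}
  As $G$-modules, $W_2\cong\mathbf1\oplus\mathbf{30888}$. Hence
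  $\Span\,I\cong W_2\oplus\mathbf{782}$.
\end{prop}

\pf
Let $E$ be the $1/2$-eigenspace of $\o(a)$ on $V_2$. The $G$-homomorphism $\o(a)$ maps $\Span\,I$
into $\C a\oplus E$, which has dimension $4372$. So it kills the constituent $\mathbf{30888}$ of
$\Span\,I$, and the same holds for $\o(b)$. Thus $W_2$ contains $\C\xi^0\oplus\mathbf{30888}$.

For the reverse inclusion, note that $W_2\subset V_2^S$ and that
\[
  \dim V_2^S=\tfrac16(196884+3\cdot4372+2\cdot783)=30889+4372 .
\]
The map $z\mapsto z+\tau_bz+\tau_cz$ sends $\C a\oplus E$ into the orthogonal complement of $W_2$
in $V_2^S$. It suffices to show that this map is injective.

Let $z$ be in its kernel. Then $(z\mm\w)=0$. Since $E$ is orthogonal to $\w$ and $a$ is not, we have
$z\in E$. The operator $\o(b)$ acts on $z+\tau_bz=-\tau_cz$ as $1/2$ and on $z-\tau_bz$ as $1/16$.
Hence $32\,bz=9z+7\tau_bz$. Adding the same formula for $c$ gives $(b+c)z=\frac{11}{32}z$. As
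$\sigma_az=-z$, the vector $\sigma_a(b+c)$ acts on $z$ by the same scalar. By \eqref{eq:sigma} and
\eqref{eq:3A},
\[
  \sigma_a(b+c)=\frac{135}{128}u-\frac3{16}a+\frac14(b+c).
\]
Multiplying by $z$, we find $uz=z/3$. But $1/3$ is not one of the weights $h^{(3)}_{r,s}$, so $z=0$.
\qed

\subsection{The group $\Fi_{23}$ and $c=25/28$ Virasoro vectors}

\begin{thm}\label{thm:23}
  The transpositions of $\Fi_{23}$ are in Conway-Miyamoto correspondence with $c=25/28$ Virasoro
  vectors of $\VF_{23}$. In detail:
  \\
  (1) $G=\la\tau_x\mid x\in I\ra\cong\Fi_{23}$ acts faithfully on $\VF_{23}$.
  \\
  (2) The map $x\mapsto\tau_x|_{\VF_{23}}$ is a bijection from $I$ onto the class 2A of $\Fi_{23}$.
  \\
  (3) For each $t$ in this class, $C_G(t)$ fixes exactly one $c=25/28$ Virasoro vector $f$ of
  $\VF_{23}$. We have $\tau_f=t$ on the whole of $V^\natural$, so $\tau_f$ is a 2A-element of $\M$.
\end{thm}

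\pf
Since $G$ is simple, (1) and (2) follow from Lemma \ref{lem:I} and Proposition \ref{prop:W}. Let
$t=\tau_x$ with $x\in I$. By Frobenius reciprocity, $C_G(t)$ has a 1-dimensional fixed space in each
of the three constituents of $\Span\,I$. So its fixed space in $W_2$ is 2-dimensional. As $C_G(t)$
fixes $X^{[1]}$ pointwise,
\begin{equation}\label{eq:fix}
  W_2^{C_G(t)}=\C f^1\oplus\C\xi^1 .
\end{equation}
By \eqref{eq:three}, $f^1$ is the only $c=25/28$ Virasoro vector in this space. By Corollary
\ref{cor:inv}, $\tau_{f^1}=t\neq1$ on $W$; in particular $f^1$ is not of $\sigma$-type on $W$.
Finally, $\tau_{f^1}$ fixes $a$ and $b$, so it lies in $G$. By (1), it equals $t$ on $V^\natural$.
\qed

\subsection{The group $\Fi_{22}$ and $c=11/12$ Virasoro vectors}

Fix $x\in I$ and put
\[
  C=C_\M(\tau_a,\tau_b,\tau_x)\cong2.\Fi_{22},\qquad \VF_{22}=\com_V\la a,b,x\ra .
\]
Let $I_x$ be the set of $y\in I\setminus\{x\}$ such that $\tau_y$ commutes with $\tau_x$. It is a
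$C$-orbit of length $3510$. By Theorem \ref{thm:3tr}, the pair $x,y$ is of type 2A for each
$y\in I_x$.

\begin{lem}\label{lem:H}
  Let $y\in I_x$, and let $H$ be its stabilizer in $C$. Then $(\VF_{22})_2^H=\C f^2\oplus\C\xi^2$.
\end{lem}

\pf
The involution $\tau_x\in H$ fixes $\{x\}\cup I_x$ pointwise and moves every other point of $I$. So
$C/\la\tau_x\ra\cong\Fi_{22}$ has orbits of lengths $1$, $3510$ and $14080$ on $I/\la\tau_x\ra$. By
(F4), their characters have inner products $1$, $3$ and $2$ with the character of $I_x$. Hence $H$
has six orbits on $I$.

The stabilizers of $x$ and $y$ in $G$ each fix a non-zero vector of $\mathbf{782}$. They are
distinct maximal subgroups and so generate $G$. Thus the two vectors are linearly independent, and
both are fixed by $H$. Proposition \ref{prop:W} now gives $\dim W_2^H\leq6-2=4$.

The space $W_2^H$ contains $B=\Span\{f^1,f^2,x\circ y\}$ and the vector $\xi^2$, which is orthogonal
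to $B$. So $W_2^H=B\oplus\C\xi^2$. By Lemma \ref{lem:B}, $\o(f^1)$ has eigenvalues $2$, $0$ and
$3/4$ on $B$, so its kernel on $W_2^H$ is $\C f^2\oplus\C\xi^2$. The lemma follows, because
$\o(f^1)$ kills $\VF_{22}$ and both $f^2$ and $\xi^2$ lie in $\VF_{22}$.
\qed

\begin{thm}\label{thm:22}
  The transpositions of $\Fi_{22}$ are in Conway-Miyamoto correspondence with $c=11/12$ Virasoro
  vectors of $\sigma$-type of $\VF_{22}$. In detail:
  \\
  (1) $C=\la\tau_x,\tau_y\mid y\in I_x\ra\cong2.\Fi_{22}$ acts on $\VF_{22}$ with kernel
  $\la\tau_x\ra$.
  \\
  (2) Its image is $\Fi_{22}$, and $y\mapsto\tau_y|_{\VF_{22}}$ is a bijection from $I_x$ onto the
  class 2A of this group.
  \\
  (3) For each $t$ in this class, $C_{\Fi_{22}}(t)$ fixes exactly one $c=11/12$ Virasoro vector $f$
  of $\VF_{22}$. It is of $\sigma$-type on $\VF_{22}$, and $\sigma_f=t$.
\end{thm}

\pf
The only normal subgroups of $C$ containing $\tau_x$ are $\la\tau_x\ra$ and $C$. So the given
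elements generate $C$. The kernel of the action contains $\tau_x$. It is not $C$, since the space
\eqref{eq:fix} contains no $c=11/12$ Virasoro vector and so $C$ moves $f^2$. This proves (1).

The images of the $\tau_y$, $y\in I_x$, form a class of at most $3510$ involutions of $\Fi_{22}$,
so (2) follows from (F4). The bijection in (2) is equivariant. Hence the centralizer of
$t=\tau_y|_{\VF_{22}}$ is the image of the stabilizer $H$ of $y$. By Lemma \ref{lem:H} and
\eqref{eq:three}, the only $c=11/12$ Virasoro vector which it fixes is $f^2$. Corollary
\ref{cor:inv} gives the rest of (3).
\qed

\end{document}
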